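\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\OPT{{\rm OPT}}
\def\ALG{{\rm ALG}}
\def\PoC{{\rm PoC}}
\def\eps{\varepsilon}
\def\ph{\varphi}

\title{The exact price of clustering in bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The price of clustering is the worst-case loss caused by splitting a bin
packing instance into clusters and packing these separately, where each
cluster needs at least $k$ bins. We determine it for every $k\ge3$ as a
series in Sylvester's sequence. For $k=3$ it equals $1.935588277\ldots$,
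which closes the gap left by Azar, Emek, van Stee and Vainstein and by
Epstein. We also give a polynomial time packing procedure that meets these
bounds for all $k$ at once.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{instance} of bin packing is a finite multiset $I$ of rational
numbers from $(0,1]$, its \emph{items}. We write $\OPT(I)$ for the least
number of bins of capacity one into which $I$ can be packed, and we call an
instance $C$ a \emph{$k$-cluster} if $\OPT(C)\ge k$. Azar, Emek, van Stee
and Vainstein~\cite{AESV} asked how much is lost when an instance is split
into clusters that may not share bins. The loss is measured by the
\emph{price of clustering}
\[
 \PoC(k) \ := \ \sup\frac{\OPT(C_1)+\dots+\OPT(C_r)}{\OPT(C_1+\dots+C_r)},
\]
where $+$ denotes the sum of multisets and the supremum runs over all finite
families of $k$-clusters. One has $\PoC(1)=\infty$ and $\PoC(2)=2$,
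see~\cite{AESV}. For $k\ge3$ only bounds were known.

We determine all the remaining values. They are expressed through
\emph{Sylvester's sequence} $2,3,7,43,\dots$, given by
\[
 s_1 \ := \ 2,\qquad s_{i+1} \ := \ s_i(s_i-1)+1,\qquad t_i \ := \ s_i-1 .
\]
For fixed $k$ and any integer $n\ge2$ we set
\[
 q \ := \ k-1,\qquad M_n \ := \ (q-1)(n-1)+1,\qquad N_n \ := \ q(n-1)+1 .
\]

\begin{theorem}\label{thm:poc}
The price of clustering takes the following values.
\begin{enumerate}
\item For $k=3$ we have
\[
 \PoC(3) \ = \ 3\sum_{n=1}^\infty\ \prod_{i=1}^n\frac{s_i+1}{s_i(2s_i-1)}
 \ = \ 1.935588277\ldots
\]
\item For every $k\ge3$ we have
\[
 \PoC(k) \ = \ \frac{k}{k-1}\sum_{n=1}^\infty\alpha_n\,\kappa_1\cdots\kappa_{n-1},
\]
where
\[
 \alpha_i \ := \ \frac{q\,(M_{t_{i+1}}+t_i)}{N_{s_i}M_{t_{i+1}}},
 \qquad
 \kappa_i \ := \ 1-\frac{t_i\,N_{t_{i+1}}}{N_{s_i}M_{t_{i+1}}}.
\]
\end{enumerate}
\end{theorem}

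The definition of $\PoC(k)$ assumes that each cluster is packed optimally,
which is an NP-hard task. The second theorem says that this assumption gains
nothing in the worst case.

\begin{theorem}\label{thm:alg}
There is a polynomial time bin packing algorithm, not depending on $k$, whose
number of bins $\ALG$ satisfies
\[
 \ALG(C_1)+\dots+\ALG(C_r) \ \le \ \PoC(k)\cdot\OPT(C_1+\dots+C_r)
\]
for all $k\ge3$ and all $k$-clusters $C_1,\dots,C_r$.
\end{theorem}

We turn to earlier work. The bounds $1.933<\PoC(3)\le1.951$ were proved
in~\cite{AESV}. It was also shown there that $\PoC(k)$ tends to
$\sum1/t_i=1.691\ldots$, the constant known from \cite{BC,LL}; this limit
also follows from~\cite{Ep16}. Epstein~\cite{Ep21} narrowed the gap for
$k=3$, gave lower bounds for all $k$ and a close upper bound for $k=4$. Her
bounds compare with Theorem~\ref{thm:poc} as follows.
\[
\begin{array}{c|ccccc}
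 k & 3 & 4 & 5 & 6 & 10\\ \hline
 \text{lower bound in \cite{Ep21}} & 1.935585 & 1.878131 & 1.841085 & 1.815945 & 1.76546\\
 \PoC(k) & 1.935588 & 1.878136 & 1.841089 & 1.815949 & 1.765466\\
 \text{upper bound in \cite{Ep21}} & 1.93667 & 1.88050 & & &
\end{array}
\]

The configurations behind our lower bound are not new. Clusters that mix
items slightly above and slightly below $1/n$ were introduced for $n=2$
in~\cite{AESV} and for $n=3,6$ in~\cite{Ep21}. Epstein points out that one
can go on with $n=7,42,\dots$ but does not carry this out. We evaluate the
full continuation by duality. The main contribution is the matching upper
bound. Like the upper bounds in~\cite{Ep21}, it uses the classical method of
weight functions~\cite{JDUGG}. Our weight function is piecewise linear with
infinitely many jumps, and it is tight at every term of Sylvester's sequence.
First Fit Decreasing, on which the analysis in~\cite{Ep21} rests, is replaced
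by a procedure that repacks near these jumps.

Section~\ref{sec:lower} translates the problem into one about weight
functions and derives the lower bound, Proposition~\ref{prop:lower}. In
Section~\ref{sec:bins} we construct the optimal weight function and bound the
weight of a bin from above. Section~\ref{sec:procedure} presents the packing
procedure and uses it to bound the weight of a cluster from below. The two
theorems are proved in Section~\ref{sec:proofs}.

\section{Clusters, weight functions and unit fractions}\label{sec:lower}

Here we describe $\PoC(k)$ by weight functions and obtain the lower bound,
Proposition~\ref{prop:lower}, from a recursion along Sylvester's sequence.
From now on $k\ge3$ is fixed, so $q\ge2$. The sum of the items of a multiset
$X$ is denoted by $\|X\|$. A \emph{bin} is a multiset $B$ with $\|B\|\le1$,
and its \emph{gap} is $1-\|B\|$.

\begin{definition}
A \emph{weight function} is a non-negative function $w$ on
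$\mathbb Q\cap(0,1]$. We extend it additively to multisets. It is
\emph{admissible} if $w(C)\ge\OPT(C)$ holds for every $k$-cluster $C$.
\end{definition}

The following is a standard application of linear programming duality.

\begin{proposition}\label{prop:dual}
If $R:=\PoC(k)$ is finite, then there is a non-decreasing admissible weight
function $w$ with $w(B)\le R$ for every bin $B$.
\end{proposition}

\begin{proof}
We first ignore monotonicity. The space of all functions
$\mathbb Q\cap(0,1]\to[0,R]$ is compact and each condition on $w$ is closed.
So it suffices to satisfy the conditions for finitely many bins $B_i$ and
finitely many $k$-clusters $C_l$. We may assume that every item that occurs
also forms one of the $B_i$ on its own.

Let $\rho$ be the least number such that $w(B_i)\le\rho$ and
$w(C_l)\ge\OPT(C_l)$ have a solution $w\ge0$. This linear program is feasible
and has integer coefficients. By duality there are rational numbers
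$x_i,y_l\ge0$ with $\sum x_i\le1$ and $\rho=\sum y_l\OPT(C_l)$, such that no
item has larger multiplicity in $\sum y_lC_l$ than in $\sum x_iB_i$. Let $m$
be a common denominator of the $x_i$ and $y_l$. The instance made of $my_l$
copies of each $C_l$ fits into $m$ bins. Hence $m\rho\le mR$, as required.

Finally replace $w(x)$ with $\sup_{y\le x}w(y)$. This preserves
admissibility. It also preserves the bound for bins, because a bin remains a
bin when its items shrink.
\end{proof}

\begin{definition}
A \emph{level} is one of the numbers $t_i=1,2,6,42,\dots$ Whenever $t$ is a
level, we write
\[
 s \ := \ t+1,\qquad T \ := \ ts .
\]
Thus $T$ is the next level and $1/t=1/s+1/T$. For each level $t$ we define an
affine function
\[
 F_t(y) \ := \ y+\frac1{N_s}\left(q+t\,\frac{q-N_T\,y}{M_T}\right).
\]
\end{definition}

\begin{remark}\label{rem:F}
In the notation of Theorem~\ref{thm:poc} we have
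$F_{t_i}(y)=\alpha_i+\kappa_iy$. From $N_T/M_T<q/(q-1)$ and $t/N_s<1/q$ we
get $0<\kappa_i<1$. Moreover $0<\alpha_i\le2/t_i$. Hence the limits
\[
 u_{t_i} \ := \ \lim_{n\to\infty}F_{t_i}\circ F_{t_{i+1}}\circ\dots\circ F_{t_n}(0)
 \ = \ \sum_{n=i}^\infty\alpha_n\,\kappa_i\cdots\kappa_{n-1}
\]
exist, and they satisfy $u_t=F_t(u_T)$.
\end{remark}

\begin{proposition}\label{prop:lower}
We have $\PoC(k)\ge(k/q)\,u_1$.
\end{proposition}

\begin{proof}
We may assume that $R=\PoC(k)$ is finite. Take $w$ from
Proposition~\ref{prop:dual}. For $n\ge2$ let $\omega_n^+$ and $\omega_n^-$ be
the right and left limits of $(q/k)\,w$ at $1/n$.

Consider $M_n$ items $1/n+\eta$ and $n-1$ items $1/n-\delta$, where
$\eta>(n-1)\delta>0$. No $n$ of these $N_n=q(n-1)+1$ items fit into one bin,
so they form a $k$-cluster. Letting $\delta\to0$ and then $\eta\to0$ gives
\begin{equation}\label{eq:cluster}
 M_n\,\omega_n^++(n-1)\,\omega_n^- \ \ge \ q .
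\end{equation}

For a level $t=t_i$ set $r_t:=(q/k)R-\sum_{l<i}\omega^+_{s_l}$, so that
$r_t=\omega_s^++r_T$. We have $\sum_{l<i}1/s_l=1-1/t$. For small $\eta$ the
items $1/s_l+\eta$ with $l<i$ therefore form a bin, which shows $r_t\ge0$. If
$\eta$ is small compared with $\delta$, we can add to this bin either the
items $1/s+\eta$ and $1/T-\delta$, or the items $1/s-\delta$ and $1/T+\eta$.
Letting $\eta\to0$ and then $\delta\to0$ gives
\[
 \omega_T^- \ \le \ r_T,\qquad\qquad
 \omega_s^-+\omega_T^+ \ \le \ \omega_s^++r_T .
\]
Set $J:=(q-N_Tr_T)/M_T$. The first inequality and \eqref{eq:cluster} for
$n=T$ yield $\omega_T^+-r_T\ge J$. The second then yields
$\omega_s^-\le\omega_s^+-J$. Now \eqref{eq:cluster} for $n=s$ implies
$N_s\omega_s^+\ge q+tJ$, that is, $r_t\ge F_t(r_T)$. Since all $F_t$ are
increasing and all $r_t$ are non-negative, we conclude
$(q/k)R=r_1\ge u_1$.
\end{proof}

\section{Sharp bounds on the weight of a bin}\label{sec:bins}

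We construct a weight function $v$ whose one-sided limits turn the
inequalities of the preceding proof into equalities. The goal of the section
is Proposition~\ref{prop:bin}, which bounds $v$ on bins. We use the
abbreviations
\[
 \theta \ := \ 1-\frac1q \ \in \ \left[\tfrac12,1\right),\qquad
 \ph_n \ := \ \frac q{N_n} \ = \ \frac1{n-\theta},\qquad
 \eps_n \ := \ \ph_n-\frac1n \ = \ \frac\theta{n(n-\theta)} .
\]

\begin{definition}
For every level $t\ge2$ we set
\begin{gather*}
 j_t \ := \ \frac{q-N_tu_t}{M_t},\qquad u_t^+ \ := \ u_t+j_t,\qquad
 \mu_t \ := \ tu_t,\qquad h_t \ := \ tu_t^+,\\
 p_t \ := \ \frac{q+tj_T}{N_s},\qquad p_t^- \ := \ p_t-j_T,\qquad
 a_t \ := \ \frac{p_t^--u_T^+}{1/s-1/T},\qquad
 d_t \ := \ (s+1)p_t^--\frac{a_t}s .
\end{gather*}
We define $v(x):=u_2^++(x-1/2)$ for $x>1/2$, and for every level $t\ge2$
\[
 v(x) \ := \
 \begin{cases}
  p_t^--a_t\,(1/s-x), & 1/T<x\le1/s,\\[2pt]
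  \max\bigl\{\,p_t+(x-1/s),\ u_t-h_T\,(1/t-x)\,\bigr\}, & 1/s<x\le1/t .
 \end{cases}
\]
\end{definition}

The definitions and the relation $u_t=F_t(u_T)$ give, for $t\ge2$,
\begin{gather}
 u_t \ = \ p_t+u_T \ = \ p_t^-+u_T^+,\qquad
 u_1 \ = \ u_2^++u_2 \ = \ 1+\theta u_2,\label{eq:rec}\\
 M_t\,u_t^++(t-1)\,u_t \ = \ q,\qquad N_s\,p_t-t\,j_T \ = \ q .\label{eq:tight}
\end{gather}

\begin{proposition}\label{prop:bin}
Every bin $B$ satisfies $v(B)\le u_1$.
\end{proposition}

We prepare the proof with three lemmas, which also supply all the numerical
facts needed in Section~\ref{sec:procedure}.

\begin{lemma}\label{lem:basic}
For every level $t\ge2$ the following hold.
\begin{enumerate}
\item $1/t+\eps_s+\eps_{T+1}\le u_t\le\ph_s+\ph_T\le\ph_t$.
\item $0\le j_t\le4\theta/(t^2s)$.
\item $\ph_t\le u_t^+\le\ph_t+j_t/2$ and
      $\ph_s-j_T\le p_t^-\le\ph_s\le p_t\le\ph_s+j_T/2$.
\end{enumerate}
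\end{lemma}

\begin{proof}
The function $x/(1-\theta x)$ is superadditive on $[0,1]$ and takes the value
$\ph_n$ at $1/n$. Hence $F_t(\ph_T)=\ph_s+\ph_T\le\ph_t$. As the $F_t$ are
increasing, this gives the upper bounds in (i). It follows that $j_t\ge0$ and
$p_t\ge\ph_s=1/s+\eps_s$. By \eqref{eq:rec}, $u_t$ is the sum of the $p_{t'}$
over all levels $t'\ge t$, while $1/t$ is the sum of the corresponding
$1/(t'+1)$. This gives the lower bound in (i).

For (ii) we use
\[
 \ph_t-u_t \ \le \ \ph_t-\ph_s-\frac1T
 \ = \ \frac{\theta\,(t+s-\theta)}{T(t-\theta)(s-\theta)}
 \ \le \ \frac{2\theta}{T(t-\theta)},
 \qquad
 \frac{N_t}{M_t} \ = \ \frac{t-\theta}{\theta(t-2)+1} \ \le \ \frac{2(t-\theta)}t .
\]
The product of the two left hand sides is $j_t$. Finally, \eqref{eq:tight}
shows $u_t^+-\ph_t=(t-1)j_t/N_t$ and $p_t-\ph_s=tj_T/N_s$. Both $(t-1)/N_t$
and $t/N_s$ are below $1/2$, which gives~(iii).
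\end{proof}

\begin{lemma}\label{lem:ineq}
For every level $t\ge2$ the following hold.
\begin{enumerate}
\item $(s+1)\ph_{s+1}\le\mu_t\le2$.
\item $\mu_t\ge h_T+(T-2)j_T$. In particular $\mu_t\ge h_T\ge\mu_T\ge1$.
\item $(t-1)(a_t-1)\le\theta t/(s-\theta)\le\theta$.
\item $tp_t\le s\ph_{s+1}$ and $tp_t\le(t-1)u_t^++1/T$.
\item If $t\ge6$, then $u_t^++(1-1/t)\,d_t\ge sp_t$.
\item $\mu_2\le u_2^++1/2$ and $3p_2\le u_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:basic} throughout, often in the form
$j_T\le4\theta/T^3$. Note that $n\ph_n=1+\theta/(n-\theta)$.

For (i), the upper bound is $\mu_t\le t\ph_t\le2$. For the lower bound we
have
\begin{equation}\label{eq:mu}
 \frac{\mu_t-1}\theta \ \ge \ \frac t{s(s-\theta)}+\frac t{(T+1)(T+1-\theta)},
\end{equation}
and the right hand side is at least $1/(s+1-\theta)$ because
\[
 \frac1{s+1-\theta}-\frac t{s(s-\theta)}
 \ = \ \frac{1-\theta}{s(s-\theta)(s+1-\theta)}
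 \ \le \ \frac1{2ts^2} \ \le \ \frac t{(T+1)^2}.
\]

For (ii), we have $h_T+(T-2)j_T\le T\ph_T+(3T/2-2)j_T$. So it suffices to
show
\[
 \frac{\mu_t-1}\theta-\frac1{T-\theta} \ \ge \ \frac{6T-8}{T^2(T+1)} .
\]
If $t=2$, the right hand side is $1/9$. By \eqref{eq:mu} the left hand side
is at least
\[
 \frac{3+\theta}{3(3-\theta)(6-\theta)}+\frac2{7(7-\theta)}
 \ \ge \ \frac{14}{165}+\frac2{49} \ > \ \frac19 .
\]
If $t\ge6$, then $T\ge5(t+2)$. By (i) the left hand side is at least
$5/T-2/T$, whereas the right hand side is at most $1/T$.

For (iii), combine $1/s-1/T=(t-1)/T$ with $p_t^-\le\ph_s$ and
$u_T^+\ge1/T$. This yields $(t-1)(a_t-1)\le T\eps_s=\theta t/(s-\theta)$.

For (iv), put $\eta:=1-\theta\in(0,1/2]$. The first inequality follows from
\[
 s\ph_{s+1}-t\ph_s \ = \ \frac\eta{(s-\theta)(s+1-\theta)},\qquad
 tp_t-t\ph_s \ = \ \frac{\eta\,t^2j_T}{s-\theta},\qquad
 t^2j_T \ \le \ \frac4{ts^3} \ \le \ \frac1{s+1}.
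\]
For the second, note that the expression
$t\ph_s-(t-1)\ph_t=\eta/((t+\eta)(t-1+\eta))$ increases with $\eta$. Hence
\[
 t\ph_s-(t-1)u_t^+ \ \le \ \frac2{4t^2-1} \ \le \ \frac4{5T},\qquad
 tp_t-t\ph_s \ \le \ \frac{2t}{T^3} \ \le \ \frac1{5T}.
\]

For (v), item (iii) gives $a_t/s\le1/s+t\eps_s/(t-1)$, and therefore
$d_t\ge s\ph_s-\eps_s/(t-1)-(s+1)j_T$. Using $(s+1)(1-1/t)\le s$ we obtain
\begin{align*}
 u_t^++\Bigl(1-\frac1t\Bigr)d_t-sp_t
 \ &\ge \ \frac{t\ph_t-s\ph_s-\eps_s}t-\frac32\,sj_T\\
 &= \ \frac{\theta(1+\theta)}{T(t-\theta)(s-\theta)}-\frac32\,sj_T
 \ \ge \ \frac{3\theta}{2T^2}-\frac{6\theta}{tT^2} \ > \ 0 .
\end{align*}

For (vi), we have $u_2^++1/2\ge1+\eps_2$ and $\mu_2\le1+2\eps_3+2\eps_6$,
where
\[
 \frac{2\eps_3+2\eps_6}{\eps_2}
 \ = \ \frac{4(2-\theta)}{3(3-\theta)}+\frac{2(2-\theta)}{3(6-\theta)}
 \ \le \ \frac45+\frac2{11} \ < \ 1 .
\]
Finally $3p_2\le3\ph_3+3j_6/2\le1+\theta(\ph_3+1/42)\le1+\theta u_2=u_1$.
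\end{proof}

\begin{lemma}\label{lem:density}
For every level $t\ge2$ the following hold.
\begin{enumerate}
\item On $(1/T,1/s]$ we have $v(x)=a_tx-c_t$ with $c_t\ge0$. On this interval
$v(x)/x$ is non-decreasing. It tends to $h_T$ at $1/T$, and it equals $\mu_t$
at $1/(2t)$ and $d_t$ at $1/(s+1)$. In particular
$h_T\le\mu_t\le d_t\le sp_t^-\le a_t$.
\item We have $v(x)\ge\mu_tx$ for all $x\ge1/(2t)$. In particular $v(x)\ge x$
for all $x$.
\item We have $v(x)\le sp_tx$ for all $x\le1/t$. If $t\ge6$, then
$sp_t\le h_t$.
\item For all $x>1/T$ we have
$v(x)-h_Tx\ge(h_T-\mu_T)\bigl(\min(x,1/2)-1/T\bigr)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(1/T,1/s]$ the function $v$ is affine with end values $u_T^+$ and
$p_t^-$. By \eqref{eq:rec} it equals $u_t/2$ at the midpoint $1/(2t)$. Now
$\mu_t\ge h_T$ forces $c_t\ge0$, and (i) follows.

In (ii), the range $[1/(2t),1/s]$ is covered by (i). On $(1/s,1/t]$ we have
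$v(x)\ge u_t-h_T(1/t-x)\ge\mu_tx$. For $x>1/t$ we use induction on the level.
If $t=2$, then $v(x)\ge(u_2^++1/2)x\ge\mu_2x$ by
Lemma~\ref{lem:ineq}~(vi). When passing from $t$ to $T$, we have
$v(x)/x\ge h_T\ge\mu_T$ on $(1/T,1/(2t)]$ and $v(x)/x\ge\mu_t\ge\mu_T$ from
there on.

In (iii), the inequality $sp_t\le h_t$ follows from
Lemma~\ref{lem:ineq}~(v) and $d_t\le sp_t$. Thus
$(T+1)p_T\le h_T\le sp_t$, and it suffices to bound $v$ on $(1/T,1/t]$. On
$(1/T,1/s]$ we use (i). On $(1/s,1/t]$, the first term of the maximum is at
most $sp_tx$ since $sp_t\ge1$. The second term is affine with end values
$p_t^-\le p_t$ and $u_t\le sp_t/t$, so it is at most $sp_tx$ as well.

In (iv), let first $x\ge1/(2t)$. By (ii) and Lemma~\ref{lem:ineq}~(ii),
\[
 v(x)-h_Tx \ \ge \ (T-2)j_Tx \ = \ (h_T-\mu_T)\Bigl(1-\frac2T\Bigr)x
 \ \ge \ (h_T-\mu_T)\Bigl(\min\bigl(x,\tfrac12\bigr)-\frac1T\Bigr).
\]
On $(1/T,1/(2t)]$ both sides of the asserted inequality are affine and tend
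to zero at $1/T$. So it extends from the right end point to the whole
interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bin}]
We claim that for every level $t\ge2$ and every instance $X$ with
$g:=1/t-\|X\|>0$ we have
\begin{equation}\label{eq:room}
 v(X) \ \le \ u_t-g .
\end{equation}
We use induction on the number of items, for all levels simultaneously. For
empty $X$ the claim is $u_t\ge1/t$. Recall from
Lemma~\ref{lem:density}~(iii) that $v(x)\le h_Tx$ for $x\le1/T$, and that
$1\le h_T\le a_t$.

Suppose that $X$ contains an item $x>1/s$. Then the remaining multiset $X'$
satisfies $\|X'\|<1/T$. If $v(x)=p_t+(x-1/s)$, we apply the induction
hypothesis to $X'$ at level $T$ and obtain $v(X)\le p_t+u_T-g=u_t-g$.
Otherwise
\[
 v(X) \ \le \ u_t-h_T(1/t-x)+h_T\|X'\| \ = \ u_t-h_Tg .
\]

Now suppose that all items are at most $1/s$, and count those above $1/T$. If
there are at least two, then $v(X)\le a_t\|X\|-2c_t=u_t-a_tg$. If there is
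exactly one, we use that $v(x)-h_Tx$ is non-decreasing on $(1/T,1/s]$ and get
\[
 v(X) \ \le \ p_t^-+h_T(\|X\|-1/s) \ = \ p_t^-+u_T^+-h_Tg \ = \ u_t-h_Tg .
\]
If there is none, then $v(X)\le h_T\|X\|\le u_t-h_Tg$, because
$h_T\le\mu_t$. This proves \eqref{eq:room}.

Let $B$ be a bin. If $B$ contains an item $x>1/2$, then by \eqref{eq:room}
its other items weigh at most $u_2-(x-1/2)$. Hence $v(B)\le u_2^++u_2=u_1$.
Otherwise $v(B)\le3p_2\le u_1$ by Lemmas \ref{lem:density}~(iii) and
\ref{lem:ineq}~(vi).
\end{proof}

\section{A packing procedure for clusters}\label{sec:procedure}

Our procedure inserts the items in non-increasing order. Before it opens a
new bin, it tries to make room by repacking. Proposition~\ref{prop:fail}
states that this attempt fails only if the items seen so far are heavy enough
to pay for the new bin.

\begin{definition}
With respect to a level $t\ge2$, an item is \emph{large} if it exceeds $1/t$,
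\emph{medium} if it lies in $(1/s,1/t]$, and \emph{small} if it lies in
$(1/(s+1),1/s]$. A bin is \emph{short} if it consists of exactly $t$ items,
none of them large. A non-empty bin is \emph{loose} if its gap is at least its
largest item.
\end{definition}

\begin{algo}\label{alg:insert}
The procedure \textsc{Insert} receives $n$ bins, some possibly empty, and an
item $z$ that is not larger than any item in them. It either packs all these
items into $n$ bins or fails.
\begin{enumerate}
\item[(1)] If $z$ fits into one of the bins, put it there and stop.
\item[(2)] If $z>1/2$, fail. Otherwise find the level $t\ge2$ with
$1/T<z\le1/t$. If $z\le1/(s+1)$, fail.
\item[(3)] If $t=2$ or there is no large item, do the following.
Redistribute the items of the short bins among these bins in non-decreasing
order, $t$ items per bin. If there is a short bin and $z$ fits into the first
one, put it there and stop. Otherwise fail.
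\item[(4)] If $t\ge6$ and there is a large item, do the following.
\begin{itemize}
\item Take all small and medium items out of the bins.
\item While there are two loose bins $B,B'$ with $\max B\ge\max B'$, move
items from $B'$ to $B$ until $B'$ is empty or $B$ is no longer loose.
\item Order the bins so that the non-empty ones come first. If there is a
loose bin, make it the last non-empty one.
\item Pack the small and medium items, including $z$, in non-decreasing order
by Next Fit, starting with the first bin. That is, an item that does not fit
into the current bin \emph{closes} it and is offered to the next bin. If the
last bin gets closed, fail.
\end{itemize}
\end{enumerate}
\end{algo}

Step (3) is possible because any $t$ small or medium items fit into one bin.
In step~(4) each moved item fits, since $B$ is loose at that moment, and each
round lowers the number of loose bins. So the procedure runs in polynomial
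time. It does not refer to $k$.

\begin{proposition}\label{prop:fail}
Suppose that \textsc{Insert} fails with $n\ge q$ bins. Let $C$ consist of $z$
and all the items in these bins. Then
\[
 v(C) \ \ge \ q+(n-q)\frac qk \ = \ (n+1)\frac qk .
\]
\end{proposition}

The proof uses two simple lemmas.

\begin{lemma}\label{lem:count}
Each of the following conditions implies the inequality of
Proposition~\ref{prop:fail}.
\begin{enumerate}
\item $C$ contains a sum $Y+X_1+\dots+X_{n-1}$ such that $v(X_i)\ge q/k$ and
$v(Y)+(q-1)v(X_i)\ge q$ hold for all $i$.
\item $C-z$ is packed into $n$ bins $B$, each of which satisfies
$v(B)\ge q/k$ and $q\,v(B)+v(z)\ge q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), let $\beta$ be the least of the $v(X_i)$. Then
$v(C)\ge v(Y)+(q-1)\beta+(n-q)\beta$. For (ii), apply (i) with $Y$ the
lightest bin together with $z$.
\end{proof}

We have $m\ph_{m+1}\ge\ph_2=q/k$ for all $m\ge1$. Hence each of the numbers
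$(t-1)u_t^+$, $tp_t$ and $s\ph_{s+1}$ is at least $q/k$. Whenever we apply
Lemma~\ref{lem:count} to steps (3) and~(4), the multisets $X_i$ or $B$ weigh
at least one of these three numbers. So there only the second inequality in
each condition needs checking.

\begin{lemma}\label{lem:near}
Let $t\ge2$ be a level.
\begin{enumerate}
\item Every item $x>1/(s+1)$ satisfies $v(x)\ge\mu_tx\ge\ph_{s+1}$. Moreover
\[
 \mu_t+(q-1)\,s\ph_{s+1} \ \ge \ (qs+1)\,\ph_{s+1} \ = \ q .
\]
\item Let $X$ consist of $m$ small or medium items, at most $l$ of them
small, and all at least $1/s-\delta$, where $\delta\ge0$. Then
\[
 v(X) \ \ge \ mp_t+\|X\|-\frac ms-l\,\bigl(j_T+(a_t-1)\delta\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Lemmas \ref{lem:density}~(ii) and
\ref{lem:ineq}~(i). For (ii), a medium item satisfies
$v(x)\ge p_t+(x-1/s)$, and a small item satisfies
$v(x)=p_t+(x-1/s)-j_T-(a_t-1)(1/s-x)$.
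\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Since step (1) did not succeed, all gaps of the given bins are smaller than
$z$. We distinguish the step in which the procedure fails. Once the level $t$
is defined, we drop the index $t$ from $u,u^+,p,a,d,\mu,h$.

\medskip\noindent\emph{Failure in step (2).}
If $z>1/2$, then $C$ has $n+1$ items, each of weight at least
$u_2^+\ge\ph_2=q/k$.

Now let $1/T<z\le1/(s+1)$ and put $\rho:=1/(1-\theta z)$. We show
$v(x)\ge\rho x$ for all $x\ge z$. For $x\ge1/(2t)$ this holds because
$\mu\ge(s+1)\ph_{s+1}\ge\rho$. On $(1/T,1/(2t)]$ the affine function $v$ lies
above the convex function $x/(1-\theta x)$, because it does so at both ends:
$u_T^+\ge\ph_T$ and $\mu\ge(s+1)\ph_{s+1}\ge2t\ph_{2t}$. This gives the claim
for the remaining $x$. Hence every bin weighs at least $\rho(1-z)$. This is
at least $q/k$ since $z\le1/2$. Moreover $q\rho(1-z)+\rho z=q$, so
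Lemma~\ref{lem:count}~(ii) applies.

\medskip\noindent\emph{Failure in step (3).}
Consider the bins after the redistribution. The first short bin is the least
filled of the short bins, so all gaps are still smaller than $z$. In
particular, a bin without a large item has at least $t$ items. Each bin $B$
is therefore of one of three types.
\begin{enumerate}
\item[(a)] $B$ contains a large item. Then $t=2$ and
$v(B)\ge u^++\|B\|-1/2\ge u^++1/2-z$. From $v(z)\ge\mu z$ and $\mu\le q$ we
get $q\,v(B)+v(z)\ge qu^++u=q$.
\item[(b)] $B$ has at least $s$ items. Then $v(B)\ge s\ph_{s+1}$ and
$q\,v(B)+v(z)\ge q$ by Lemma~\ref{lem:near}~(i).
\item[(c)] $B$ is short. If $z$ is medium, then $v(B)\ge tp$ and
$q\,v(B)+v(z)\ge N_sp\ge q$.
\end{enumerate}
So Lemma~\ref{lem:count}~(ii) applies unless $z$ is small and there is a
short bin. In this remaining case write $z=1/s-\delta$. The first short bin
has gap below $1/s$, so it contains a medium item. Consequently all other
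short bins consist of medium items.

Let $Y$ be the first short bin together with $z$. It has $s$ items, at most
$t$ of them small, and $\|Y\|>1$. Lemma~\ref{lem:ineq}~(iii) gives
$t(a-1)\le2\theta\le q-1$. Thus Lemma~\ref{lem:near} yields
\[
 v(Y) \ \ge \ \mu,\qquad\qquad v(Y) \ \ge \ sp-tj_T-(q-1)\delta .
\]
We check the condition of Lemma~\ref{lem:count}~(i) for the other $n-1$ bins.
For type (b) it follows from $v(Y)\ge\mu$ and Lemma~\ref{lem:near}~(i). Every
other bin weighs at least $tp+\delta$. For type (c) this follows from
Lemma~\ref{lem:near}~(ii) and $\|B\|>t/s+\delta$. For type (a) it follows from
$v(B)\ge u^++1/6+\delta$ and Lemma~\ref{lem:ineq}~(iv). Finally
\[
 v(Y)+(q-1)(tp+\delta) \ \ge \ N_sp-tj_T \ = \ q .
\]

\medskip\noindent\emph{Failure in step (4).}
Let $B_0$ be the last bin containing large items and let $B_1,\dots,B_\ell$
be the bins after it. Every bin has been closed. Let $b_i$ be the item that
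closed $B_i$, and put
\[
 b \ := \ b_0,\qquad e \ := \ \max(0,\,b-1/s).
\]
For $i\ge1$ the first item of $B_i$ is $b_{i-1}$. Set
\[
 Y \ := \ B_0+b_0,\qquad\qquad X_i \ := \ B_i-b_{i-1}+b_i\quad(1\le i\le\ell).
\]
The sum of $Y$, the $X_i$ and the bins before $B_0$ is contained in $C$.
Apart from $Y$ it has $n-1$ summands. We estimate the three kinds of
summands. As $t\ge6$, Lemma~\ref{lem:density}~(iv) for the preceding level
shows that every large item satisfies
\begin{equation}\label{eq:large}
 v(x)-hx \ \ge \ (h-\mu)\bigl(\min(x,1/2)-1/t\bigr) \ \ge \ 0 .
\end{equation}

Let $P$ be a bin before $B_0$, and let $\gamma$ be the gap left by its large
items. They do not form a loose bin, so one of them, say $x$, exceeds
$\gamma$. Since also $\gamma\le1-x$, we have $\gamma\le\min(x,1/2)$. By
\eqref{eq:large} the large items of $P$ weigh at least
$h(1-\gamma)+(h-\mu)(\gamma-1/t)$. The bin $P$ was closed by an item of size
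at most $b$, so its other items weigh at least $\mu(\gamma-b)$. Adding up
gives
\begin{equation}\label{eq:P}
 v(P) \ \ge \ (t-1)u^++\mu\,(1/t-b).
\end{equation}

Next consider $Y$. It contains a large item and $\|Y\|>1$. Suppose that
$0\le\lambda\le h$ and that all items of $Y$ satisfy $v(x)\ge\lambda x$. A
large item even satisfies $v(x)\ge hx\ge u^++\lambda(x-1/t)$. Hence
$v(Y)\ge u^++\lambda(1-1/t)$. The choice $\lambda=\mu$ gives
\begin{equation}\label{eq:Y1}
 v(Y) \ \ge \ u^++(t-1)u \ \ge \ \mu .
\end{equation}
We may also choose $\lambda=d-te$. Indeed, $0\le\lambda\le d\le sp\le h$,
which settles the large items. Small items satisfy $v(x)\ge dx$ by
Lemma~\ref{lem:density}~(i). Moreover
$sp\le h\le\mu_2\le2\ph_3+2\ph_6\le7/5$, so $s(sp-1)\le t$. A medium item $x$
of $Y$ is at most $b$ and therefore satisfies
\[
 v(x) \ \ge \ spx-(sp-1)(x-1/s) \ \ge \ (sp-te)\,x .
\]
With this choice of $\lambda$, Lemma~\ref{lem:ineq}~(v) gives
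\begin{equation}\label{eq:Y2}
 v(Y) \ \ge \ sp-te .
\end{equation}

Each $X_i$ has at least $t$ items, all of them small or medium and at least
$b$. If it has at least $s$ items, then $v(X_i)\ge s\ph_{s+1}$. If it consists
of $t$ medium items, then $v(X_i)\ge t(p+e)$. The remaining possibility is
that $X_i$ has exactly $t$ items and one of them is small. We call such an
$X_i$ \emph{mixed}.

Suppose that no $X_i$ is mixed. Then Lemma~\ref{lem:count}~(i) applies. For a
bin $P$ before $B_0$ we use \eqref{eq:P}, \eqref{eq:Y1} and \eqref{eq:tight}
to get
\[
 v(Y)+(q-1)v(P) \ \ge \ M_tu^++(t-1)u \ = \ q .
\]
For an $X_i$ with at least $s$ items we use \eqref{eq:Y1} and
Lemma~\ref{lem:near}~(i). For the other $X_i$ we use \eqref{eq:Y2} to get
$v(Y)+(q-1)v(X_i)\ge N_sp\ge q$.

Finally suppose that $X_i$ is mixed. Then $B_i+b_i$ has $s$ items of total
size above one, so its largest item $b_i$ is medium. Hence no later $X_{i'}$
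is mixed, and the mixed index is unique. Write $b_{i-1}=1/s-\delta$, where
$\delta\ge0$. The items of $X_i$ are at least $b_{i-1}$, at most $t-1$ of
them are small, and $\|X_i\|>1-b_{i-1}=t/s+\delta$. Lemmas
\ref{lem:near}~(ii) and \ref{lem:ineq}~(iii) give
\[
 v(X_i) \ \ge \ tp+\delta-(t-1)\bigl(j_T+(a-1)\delta\bigr) \ \ge \ tp-(t-1)j_T .
\]
The item $b$ is small, so $e=0$ and $1/t-b\ge1/T$. Thus $v(Y)\ge sp$ by
\eqref{eq:Y2}. Each of the other $n-2$ summands weighs at least $tp$, by
\eqref{eq:P} and Lemma~\ref{lem:ineq}~(iv). Altogether
\[
 v(C) \ \ge \ sp-tj_T+(n-1)tp \ = \ q+(n-q)tp \ \ge \ q+(n-q)\frac qk .
 \qedhere
\]
\end{proof}

\begin{algo}\label{alg:pack}
The procedure \textsc{Pack} starts without bins and goes through the items of
an instance in non-increasing order. For each item $z$ it calls
\textsc{Insert}. If the call fails, it keeps the previous packing and opens a
new bin for $z$. We write $\ALG(C)$ for the number of bins opened on the
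instance $C$.
\end{algo}

\section{Proofs of Theorems \ref{thm:poc} and \ref{thm:alg}}\label{sec:proofs}

It remains to put together Propositions \ref{prop:lower}, \ref{prop:bin}
and~\ref{prop:fail}.

\begin{proof}[Proof of Theorems \ref{thm:poc} and \ref{thm:alg}]
Set $w:=(k/q)\,v$ and let $C$ be a $k$-cluster. Then
$\ALG(C)\ge\OPT(C)\ge k$. When Algorithm~\ref{alg:pack} opens its last bin,
\textsc{Insert} has failed with $n=\ALG(C)-1\ge q$ bins. Since $w$ is
positive, Proposition~\ref{prop:fail} shows $w(C)\ge\ALG(C)$.

Now let $C_1,\dots,C_r$ be $k$-clusters with sum $I$. Applying
Proposition~\ref{prop:bin} to the bins of an optimal packing of $I$, we obtain
\[
 \sum_{i=1}^r\OPT(C_i) \ \le \ \sum_{i=1}^r\ALG(C_i) \ \le \ w(I)
 \ \le \ \frac kq\,u_1\cdot\OPT(I).
\]
Together with Proposition~\ref{prop:lower} this yields
$\PoC(k)=(k/q)\,u_1$. By Remark~\ref{rem:F} this is
Theorem~\ref{thm:poc}~(ii), and the displayed inequality is then
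Theorem~\ref{thm:alg}.

For $k=3$ we have $M_n=n$ and $N_n=2n-1$. Substituting gives
\[
 \kappa_i \ = \ \frac{s_i+1}{s_i(2s_i-1)},\qquad\qquad \alpha_i \ = \ 2\kappa_i ,
\]
which proves Theorem~\ref{thm:poc}~(i).
\end{proof}

\end{document}
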